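\documentclass[final]{siamonline171218}

\usepackage{amsmath,amssymb,amsfonts,amsopn}
\usepackage{algorithm,algorithmic}

\numberwithin{theorem}{section}
\newsiamremark{remark}{Remark}

\newcommand\p{\mathbf{p}}
\newcommand\q{\mathbf{q}}
\renewcommand\r{\mathbf{r}}
\newcommand\bd{\mathbf{d}}
\newcommand\bP{\mathbf{P}}
\newcommand\bnu{\boldsymbol{\nu}}
\newcommand\bpi{\boldsymbol{\pi}}
\newcommand\tp{\tilde{\mathbf{p}}}
\newcommand\tr{\tilde{\mathbf{r}}}
\newcommand\tOmega{\tilde{\Omega}}
\newcommand\N{\mathcal{N}}
\newcommand\cL{\mathcal{L}}
\renewcommand\div{\operatorname{div}}
\DeclareMathOperator*{\argmin}{\arg\min}

\title{Optimal Convergence Rate of Block Jacobi and Schwarz Methods for the Dual Rudin--Osher--Fatemi Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\headers{Optimal Block Jacobi for Rudin--Osher--Fatemi}{}

\begin{document}

\maketitle

\begin{abstract}
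We determine, up to a constant factor, the worst-case convergence rate of Schwarz-type domain decomposition methods for the dual Rudin--Osher--Fatemi~(ROF) model.
Lee and Park obtained an $O(1/n^2)$ bound on the dual energy error of a nonoverlapping block Jacobi method, with a constant that grows with the initial error and with the length~$|\Gamma|$ of the subdomain interfaces.
We construct a weighted block Jacobi method with overlap~$\delta \ge 0$ whose full primal-dual gap after $n$ iterations is at most $37|\Gamma|/((2\delta+1)(n+1)^2)$, for every image and every weight parameter.
If the overlap is a fixed fraction of the subdomain size, this bound does not depend on the number of pixels.
We then prove a lower bound of the same order for a class of methods that includes additive, multiplicative, and accelerated Schwarz methods, for $n$ up to a constant times the side of the image.
The lower bound persists when a coarse space of moderate dimension is added.
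In particular, no coarse space of fixed dimension, chosen independently of the image, gives linear convergence at a rate independent of the image size.
\end{abstract}

\section{Introduction}
\label{Sec:Introduction}

Domain decomposition methods~(DDMs) process a large image by distributing its subdomains over many processors.
Every iteration requires a local solve in each subdomain and an exchange of data.
It is therefore important to know how many iterations are needed, and how this number depends on the resolution and on the decomposition.
For elliptic problems there is a classical answer: generous overlap and a coarse space give linear convergence with a rate independent of both~\cite{TW:2005}.

We study the same question for the Rudin--Osher--Fatemi~(ROF) model~\cite{ROF:1992}
\begin{equation}
\label{ROF}
\min_{u \in BV(\Omega)} \left\{ \frac{\alpha}{2} \int_{\Omega} (u-f)^2 \,dx + TV(u) \right\},
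\end{equation}
in which $f$ is the observed image and $\alpha>0$.
Subspace correction applied directly to~\cref{ROF} can converge to a wrong limit~\cite{LN:2017}.
For this reason one usually works with the dual problem, which is to minimize $F(\p)=\frac12\|\div\p+\alpha f\|_2^2$ under the pointwise constraint $|\p|\le1$.

Convergent nonoverlapping methods for the dual problem were given by Hinterm\"uller and Langer~\cite{HL:2015}.
Lee and Park~\cite{LP:2019} accelerated the Jacobi version.
For an $M\times N$ image cut into $\N=M_s\times N_s$ subdomains with $N_c$ colors, their main result~\cite[Theorem~3.14]{LP:2019} is
\begin{equation}
\label{LP}
F(\p^{(n)})-F(\p^*)\le\frac{4N_c}{(n+1)^2}\left[F(\p^{(0)})-F(\p^*)+2c_1\right],
\end{equation}
where $c_1=7(MN_s+M_sN)-11M_sN_s$.
The number $c_1$ is about seven times the interface length $|\Gamma|$, so it is of order $\N H$ for subdomains of $H\times H$ pixels.
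Other nonoverlapping $O(1/n^2)$ methods are found in~\cite{LPP:2019,LZCD:2021}.
Lee and Park closed their paper with two problems: to extend the acceleration to overlapping decompositions, and to construct a coarse correction that gives a scalable method.

For overlapping methods, the rates known to us are $O(1/n)$~\cite{CTWY:2015,HiL:2022,Park:2021}.
Park~\cite{Park:2021} showed in addition that the error decays linearly until it reaches a threshold of order $|\Omega|/\delta^2$, where $\delta$ is the overlap.
He also combined overlapping Schwarz methods with momentum and demonstrated the gain numerically~\cite{Park:2021b}.
Coarse corrections for total variation were studied in~\cite{GV:2025,XTW:2010}.
We know of no earlier lower bound for DDMs for~\cref{ROF}.

In this paper, we address both problems of~\cite{LP:2019}.
First, we replace the constant relaxation factor $N_c$ by weights that vary from pixel to pixel.
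The resulting method works for every overlap $\delta\ge0$, and its primal-dual gap is at most
\begin{equation}
\label{main}
\frac{37\,|\Gamma|}{(2\delta+1)(n+1)^2};
\end{equation}
see \cref{Thm:main}.
Compared with~\cref{LP}, the initial error has disappeared, the primal energy is controlled as well, and there is a gain of order $2\delta+1$.
With $\delta$ proportional to $H$, the order $\N H/n^2$ becomes $\N/n^2$.
Second, we show that~\cref{main} is optimal up to a constant for a broad class of Schwarz methods, with or without a coarse space; see \cref{Thm:lower,Thm:coarse}.
The case $\delta=0$ shows that overlap is necessary, within this class, to improve the order of~\cref{LP}.

Several ingredients come from earlier work.
The constraint is split by a partition of unity as in~\cite{CTWY:2015}.
Local copies of the primal variable, coupled through an averaging projection, appear in~\cite{Park:2020}.
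Block iterations were accelerated by viewing them as proximal steps in~\cite{CP:2015,LP:2019}.
We use the momentum rule of G\"uler's second proximal point method~\cite{Guler:1992}, and we average the primal iterates in the manner of Nesterov~\cite{Nesterov:2005}.
The use of square roots of the partition of unity follows the IMS localization formula~\cite{Simon:1983}.
The lower bound adapts the chain examples of~\cite{AS:2015,Nesterov:2004}; the new step is to realize such chains inside an image, so that they cross one interface many times.

The paper has the following structure.
\Cref{Sec:Preliminaries} fixes the setting.
The method and its convergence rate are given in \cref{Sec:Jacobi}, and its local problems are discussed in \cref{Sec:Local}.
\Cref{Sec:Lower} contains the lower bounds, and \cref{Sec:Conclusion} lists what remains open.

\section{Preliminaries}
\label{Sec:Preliminaries}

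This section recalls the finite difference ROF model and introduces the weighted decomposition on which the method is built.

\subsection{Discrete setting}

Let $\Omega=\{1,\dots,M\}\times\{1,\dots,N\}$.
A pixel is written $x=(i,j)$, where $i$ is the row and $j$ is the column.
We put $e_1=(1,0)$ and $e_2=(0,1)$, and call $T_x=\{x,x+e_1,x+e_2\}\cap\Omega$ the \emph{stencil} of $x$.
Let $V=\mathbb{R}^\Omega$.
Let $W$ be the space of fields $\p=(p^1,p^2)\colon\Omega\to\mathbb{R}^2$ with $p^1=0$ in the last row and $p^2=0$ in the last column.
These components do not enter the divergence used in~\cite{LP:2019}, so removing them does not change the problem.
Both spaces carry the Euclidean inner product.
We write $\|\p\|_1=\sum_x|\p(x)|$ and $\|\p\|_\infty=\max_x|\p(x)|$, and we set $C=\{\p\in W:\|\p\|_\infty\le1\}$.

The gradient $\nabla\colon V\to W$ has components $v(x+e_l)-v(x)$ if $x+e_l\in\Omega$, and $0$ otherwise.
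With fields extended by zero outside $\Omega$, the operator $\div=-\nabla^*$ is
\begin{equation*}
(\div\p)(x)=p^1(x)-p^1(x-e_1)+p^2(x)-p^2(x-e_2).
\end{equation*}
Thus $\p(x)$ affects $\div\p$ only on $T_x$.

We use the scaled variables $g=\alpha f$ and $v=\alpha u$.
The primal and dual energies are
\begin{equation*}
E(v)=\frac12\|v-g\|_2^2+\|\nabla v\|_1,\qquad F(\p)=\frac12\|\div\p+g\|_2^2 .
\end{equation*}
Here $E(v)$ is $\alpha$ times the discrete ROF energy of $u$.
Let $v^*$ minimize $E$ over $V$, and let $\p^*$ minimize $F$ over $C$.
By duality~\cite{Chambolle:2004}, $v^*=g+\div\p^*$ and $E(v^*)+F(\p^*)=\frac12\|g\|_2^2$.
Hence the \emph{primal-dual gap} of $(v,\p)\in V\times C$ is
\begin{equation*}
G(v,\p)=E(v)+F(\p)-\frac12\|g\|_2^2=\left[E(v)-E(v^*)\right]+\left[F(\p)-F(\p^*)\right].
\end{equation*}
The optimality of $\p^*$ gives
\begin{equation}
\label{err}
\operatorname{err}(\p):=\frac12\|\div(\p-\p^*)\|_2^2\le F(\p)-F(\p^*),\qquad\p\in C.
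\end{equation}
Note that $\operatorname{err}(\p)=\frac12\|g+\div\p-v^*\|_2^2$ measures the error of the recovered image.
Finally, the function $\cL(v,\r)=\langle v,\div\r+g\rangle-\frac12\|v\|_2^2$ is concave in $v$ and satisfies
\begin{equation}
\label{Lagr}
\cL(v,\r)\le F(\r),\qquad G(v,\p)=\max_{\r\in C}\left\{F(\p)-\cL(v,\r)\right\}.
\end{equation}

\subsection{Domain decomposition setting}

Horizontal and vertical lines cut $\Omega$ into $\N=M_s\times N_s$ rectangles $\Omega_s$, not necessarily of equal size.
The interface length is
\begin{equation*}
|\Gamma|=M(N_s-1)+N(M_s-1).
\end{equation*}
For an integer $\delta\ge0$, let $\Omega_s^\delta$ be the set of pixels of $\Omega$ within distance $\delta$ of $\Omega_s$ in the maximum norm.
The choice $\delta=0$ gives the nonoverlapping decomposition.

\begin{lemma}
\label{Lem:PU}
Assume that every side of every $\Omega_s$ has at least $2\delta+1$ pixels.
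Then there are functions $\theta_s\ge0$, supported in $\Omega_s^\delta$, such that $\sum_s\theta_s=1$ and
\begin{equation*}
\sum_s\|\nabla\sqrt{\theta_s}\|_2^2=4(2\delta+1)\sin^2\left(\frac{\pi}{4(2\delta+1)}\right)|\Gamma|\le\frac{\pi^2|\Gamma|}{4(2\delta+1)}.
\end{equation*}
\end{lemma}
\begin{proof}
Let the $m$th vertical interface lie between columns $j_m$ and $j_m+1$, for $1\le m<N_s$.
Put
\begin{equation*}
\varphi_m(j)=\frac\pi2\min\left\{1,\max\left\{0,\frac{j-j_m+\delta}{2\delta+1}\right\}\right\},\qquad\varphi_0=\frac\pi2,\qquad\varphi_{N_s}=0,
\end{equation*}
and $\xi_m=\sin\varphi_{m-1}\cos\varphi_m$ for $1\le m\le N_s$.
The function $\xi_m$ vanishes at distance more than $\delta$ from the $m$th group of columns.
For $j_m-\delta\le j\le j_m+\delta+1$, only $\xi_m=\cos\varphi_m$ and $\xi_{m+1}=\sin\varphi_m$ can be nonzero.
Outside these ranges, one $\xi_m$ equals $1$ and the others vanish.
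So $(\xi_m(j))_m$ is a unit vector, and at each interface it makes $2\delta+1$ rotations through the angle $\pi/(2(2\delta+1))$.
Each rotation has squared chord length $4\sin^2(\pi/(4(2\delta+1)))$.
Define $\xi'_{m'}(i)$ in the same way for the rows, and let the $\theta_s$ be the products $\xi'_{m'}(i)^2\xi_m(j)^2$.
Summing the squared chord lengths over all rows and columns gives the formula.
\end{proof}

We use these functions from now on.
Extend them by $\theta_s(0,j)=\theta_s(1,j)$ and $\theta_s(i,0)=\theta_s(i,1)$, and define a second partition of unity by
\begin{equation}
\label{w}
w_s(x)=\frac14\left(2\theta_s(x)+\theta_s(x-e_1)+\theta_s(x-e_2)\right).
\end{equation}
The set $\tOmega_s=\{w_s>0\}$ is the union of the stencils $T_x$ with $\theta_s(x)>0$.
The local constraint sets are
\begin{equation*}
C_s=\{\p_s\in W:|\p_s(x)|\le\theta_s(x)\ \ \forall x\in\Omega\},\qquad\tilde C=\prod_sC_s .
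\end{equation*}
If $\tp=(\p_s)_s\in\tilde C$, then $\p=\sum_s\p_s$ belongs to $C$, and $\div\p_s$ is supported in $\tOmega_s$.
Conversely, $(\theta_s\r)_s\in\tilde C$ for every $\r\in C$.

Let $\tilde V=\prod_s\mathbb{R}^{\tOmega_s}$, with the inner product
\begin{equation*}
\langle y,y'\rangle_w=\sum_s\sum_{x\in\tOmega_s}w_s(x)y_s(x)y_s'(x).
\end{equation*}
Since $\sum_sw_s=1$, the map $v\mapsto(v|_{\tOmega_s})_s$ is an isometry, and we regard $V$ as a subspace of $\tilde V$.
Its orthogonal complement is $V^\perp=\{y:\sum_sw_sy_s=0\}$.
For $\tp\in\tilde C$ with sum $\p$, define the \emph{jump} $J\tp\in\tilde V$ by
\begin{equation*}
(J\tp)_s=\frac{\div\p_s}{w_s}-\div\p\quad\text{on }\tOmega_s .
\end{equation*}
Then $\sum_sw_s(J\tp)_s=0$, so we have the orthogonal decomposition
\begin{equation}
\label{orth}
\left(\frac{\div\p_s}{w_s}\right)_s=\div\p+J\tp\in V\oplus V^\perp .
\end{equation}

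\section{Weighted block Jacobi method}
\label{Sec:Jacobi}

We first state the method and bound its gap in terms of the jump operator.
We then estimate the jump in terms of $|\Gamma|$ and $\delta$.

\subsection{Fast weighted block Jacobi method}

Given $\eta\in V^\perp$, the local problem on the $s$th subdomain is
\begin{equation}
\label{local}
\min_{\p_s\in C_s}\ \frac12\sum_{x\in\tOmega_s}w_s(x)v_s(x)^2,\qquad\text{where }v_s=\frac{\div\p_s}{w_s}+g-\eta_s .
\end{equation}
By~\cref{orth}, the sum of the local objectives equals $F(\p)+\frac12\|J\tp-\eta\|_w^2$.
Solving all local problems in parallel is therefore a proximal step for $F$ in which only the jump is penalized.
We measure the accuracy of $\tp\in\tilde C$ by the sum of the local gaps,
\begin{equation}
\label{eps}
\varepsilon=\max_{\tr\in\tilde C}\sum_s\langle\nabla v_s,\r_s-\p_s\rangle=\sum_s\sum_{x:\,\theta_s(x)>0}\left(\theta_s|\nabla v_s|-\p_s\cdot\nabla v_s\right)(x).
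\end{equation}
This quantity is computable, and it vanishes exactly when every $\p_s$ solves~\cref{local}.
The method is given in \cref{Alg:FWJ}.

\begin{algorithm}
\caption{Fast Weighted Block Jacobi Method}
\label{Alg:FWJ}
\begin{algorithmic}
\STATE Let $t_0=0$, $\lambda^{(0)}=z^{(0)}=0\in\tilde V$, and $\bar v^{(0)}=0\in V$.
\FOR{$n=1,2,\dots$}
\STATE $t_n=\frac12\left(1+\sqrt{1+4t_{n-1}^2}\right)$
\STATE $\eta^{(n)}=(1-t_n^{-1})\lambda^{(n-1)}+t_n^{-1}z^{(n-1)}$
\STATE Solve~\cref{local} with $\eta=\eta^{(n)}$ for all $s$ in parallel, obtaining $\tp^{(n)}\in\tilde C$ with accuracy $\varepsilon_n$.
\STATE $\p^{(n)}=\sum_s\p_s^{(n)}$,\quad $v^{(n)}=g+\div\p^{(n)}$,\quad $\lambda^{(n)}=J\tp^{(n)}$
\STATE $z^{(n)}=z^{(n-1)}+2t_n(\lambda^{(n)}-\eta^{(n)})$
\STATE $\bar v^{(n)}=(1-t_n^{-1})\bar v^{(n-1)}+t_n^{-1}v^{(n)}$
\ENDFOR
\end{algorithmic}
\end{algorithm}

By induction, $\lambda^{(n)}$, $z^{(n)}$, and $\eta^{(n)}$ lie in $V^\perp$.
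The analysis rests on the following inequality.

\begin{lemma}
\label{Lem:fund}
Let $n\ge1$, and let $\tr\in\tilde C$ have sum $\r$. Then
\begin{equation*}
F(\p^{(n)})-\cL(v^{(n)},\r)\le\left\langle\eta^{(n)}-\lambda^{(n)},\lambda^{(n)}-J\tr\right\rangle_w+\varepsilon_n .
\end{equation*}
\end{lemma}
\begin{proof}
We omit the index $n$.
By~\cref{orth}, $(v_s)_s=v+(\lambda-\eta)$ with $v\in V$ and $\lambda-\eta\in V^\perp$.
Using~\cref{eps} and then~\cref{orth} again, we obtain
\begin{align*}
\varepsilon\ge\sum_s\langle v_s,\div(\p_s-\r_s)\rangle
&=\left\langle v+(\lambda-\eta),\ \div(\p-\r)+(\lambda-J\tr)\right\rangle_w\\
&=\langle v,\div(\p-\r)\rangle+\langle\lambda-\eta,\lambda-J\tr\rangle_w .
\end{align*}
Since $v=g+\div\p$, we have $\langle v,\div(\p-\r)\rangle=F(\p)-\cL(v,\r)$.
\end{proof}

\begin{theorem}
\label{Thm:abstract}
Let $\Lambda=\max_{\r\in C}\|J(\theta_s\r)_s\|_w$.
For every $g\in V$ and $n\ge1$, the iterates of \cref{Alg:FWJ} satisfy
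\begin{equation*}
G(\bar v^{(n)},\p^{(n)})\le\frac{1}{(n+1)^2}\left(\Lambda^2+4\sum_{k=1}^nt_k^2\varepsilon_k\right).
\end{equation*}
\end{theorem}
\begin{proof}
We have $t_1=1$, $t_k^2-t_k=t_{k-1}^2$, and $t_k\ge(k+1)/2$.
It follows that $\sum_{k=1}^nt_k=t_n^2$ and $\bar v^{(n)}=t_n^{-2}\sum_{k=1}^nt_kv^{(k)}$.

Fix $\r\in C$, and put $\lambda=J(\theta_s\r)_s$ and $y^{(k)}=\eta^{(k)}-\lambda^{(k)}$.
Apply \cref{Lem:fund} at step $k$ twice: with $\tr=\tp^{(k-1)}$ and weight $t_k^2-t_k$, and with $\tr=(\theta_s\r)_s$ and weight $t_k$.
For $k=1$ the first weight is zero, and the corresponding terms are absent.
Since $\cL(v^{(k)},\p^{(k-1)})\le F(\p^{(k-1)})$, the sum of the two inequalities gives
\begin{multline*}
t_k^2F(\p^{(k)})-t_{k-1}^2F(\p^{(k-1)})-t_k\cL(v^{(k)},\r)\\
\le t_k\left\langle y^{(k)},\ t_k\lambda^{(k)}-(t_k-1)\lambda^{(k-1)}-\lambda\right\rangle_w+t_k^2\varepsilon_k .
\end{multline*}
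By the definition of $\eta^{(k)}$, we have $t_k\lambda^{(k)}-(t_k-1)\lambda^{(k-1)}=z^{(k-1)}-t_ky^{(k)}$.
Also, $z^{(k)}=z^{(k-1)}-2t_ky^{(k)}$.
Hence the right-hand side equals
\begin{equation*}
\frac14\|z^{(k-1)}-\lambda\|_w^2-\frac14\|z^{(k)}-\lambda\|_w^2+t_k^2\varepsilon_k .
\end{equation*}
Sum over $k=1,\dots,n$ and use the concavity of $\cL(\cdot,\r)$ to get
\begin{equation*}
t_n^2\left(F(\p^{(n)})-\cL(\bar v^{(n)},\r)\right)\le\frac14\|\lambda\|_w^2+\sum_{k=1}^nt_k^2\varepsilon_k .
\end{equation*}
Maximizing over $\r\in C$ and using~\cref{Lagr} completes the proof.
\end{proof}

\subsection{Dependence on the decomposition}

The constant $\Lambda$ involves neither $f$ nor $\alpha$.
Its definition contains a division by $w_s$, which is small near the boundary of $\tOmega_s$.
The choice~\cref{w} makes this harmless.

\begin{lemma}
\label{Lem:Lambda}
We have $\Lambda^2\le(9+4\sqrt2)\sum_s\|\nabla\sqrt{\theta_s}\|_2^2$.
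\end{lemma}
\begin{proof}
Fix $\r\in C$, an index $s$, and a pixel $x\in\tOmega_s$.
Write $\vartheta_0=\theta_s(x)$, $\vartheta_l=\theta_s(x-e_l)$, and $d_l=\vartheta_0-\vartheta_l$ for $l=1,2$.
At the pixel $x$ we have
\begin{equation*}
\div(\theta_s\r)=\vartheta_0\div\r+\sum_{l=1}^2d_l\,r^l(x-e_l),\qquad\vartheta_0-w_s=\frac{d_1+d_2}4 .
\end{equation*}
Therefore
\begin{equation*}
\div(\theta_s\r)-w_s\div\r=\sum_{l=1}^2d_l\left(r^l(x-e_l)+\frac14(\div\r)(x)\right).
\end{equation*}
For $l=1$, the expression in parentheses is $\frac34r^1(x-e_1)-\frac14r^2(x-e_2)+\frac14(r^1(x)+r^2(x))$.
Its modulus is at most $1+\sqrt2/4$, and the same holds for $l=2$.
Next, the Cauchy--Schwarz inequality gives
\begin{equation*}
(|d_1|+|d_2|)^2\le\sum_{l=1}^2\left(\sqrt{\vartheta_0}+\sqrt{\vartheta_l}\right)^2\ \sum_{l=1}^2\left(\sqrt{\vartheta_0}-\sqrt{\vartheta_l}\right)^2\le8w_s(x)\sum_{l=1}^2\left(\sqrt{\vartheta_0}-\sqrt{\vartheta_l}\right)^2 .
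\end{equation*}
Since $8(1+\sqrt2/4)^2=9+4\sqrt2$, we conclude that
\begin{equation*}
\frac{\left(\div(\theta_s\r)-w_s\div\r\right)^2}{w_s}(x)\le(9+4\sqrt2)\sum_{l=1}^2\left(\sqrt{\theta_s(x)}-\sqrt{\theta_s(x-e_l)}\right)^2 .
\end{equation*}
Summing over $x$ and $s$ gives $\|J(\theta_s\r)_s\|_w^2$ on the left, and the claim follows.
\end{proof}

We can now state the main convergence result.

\begin{theorem}
\label{Thm:main}
Let $\delta\ge0$, and assume that every side of every subdomain has at least $2\delta+1$ pixels.
For every image $f$, every $\alpha>0$, and every $n\ge1$, \cref{Alg:FWJ} with exact local solves satisfies
\begin{equation*}
\left[E(\bar v^{(n)})-E(v^*)\right]+\left[F(\p^{(n)})-F(\p^*)\right]\le\frac{37\,|\Gamma|}{(2\delta+1)(n+1)^2}.
\end{equation*}
For $\delta=0$, the constant $37$ may be replaced by $30$.
If the local solves are inexact and $\sum_kt_k^2\varepsilon_k\le|\Gamma|/(2\delta+1)$, the bound holds with $41$ in place of $37$.
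\end{theorem}
\begin{proof}
Combine \cref{Thm:abstract} with \cref{Lem:PU,Lem:Lambda}, noting that $(9+4\sqrt2)\pi^2/4<37$.
For $\delta=0$, the sum in \cref{Lem:PU} equals $2|\Gamma|$, and $2(9+4\sqrt2)<30$.
\end{proof}

For subdomains of $H\times H$ pixels we have $|\Gamma|\le2\N H$, which gives the following.

\begin{corollary}
\label{Cor:mesh}
Suppose that the subdomains have $H\times H$ pixels and that $\kappa H\le2\delta+1\le H$ for some $\kappa>0$.
Then, with exact local solves,
\begin{equation*}
G(\bar v^{(n)},\p^{(n)})\le\frac{74\,\N}{\kappa(n+1)^2}.
\end{equation*}
\end{corollary}

This bound is independent of the resolution $H$.
After division by $|\Omega|=\N H^2$, it gives a bound on the gap per pixel that is independent of $\N$, although no coarse space is used.

\begin{remark}
\label{Rem:compare}
If one takes for $\theta_s$ the indicator functions of the color classes and for $w_s$ the constant $1/N_c$, then~\cref{local} with $\eta=J\tilde\q$ is the pre-relaxed local problem of~\cite{LP:2019} at the point $\q$.
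Consider the $2048\times3072$ image with $8\times8$ subdomains and $N_c=3$ used in that paper.
The coefficient of $(n+1)^{-2}$ in~\cref{LP} exceeds $6.8\times10^6$ even when the initial error is ignored.
\Cref{Thm:main} gives less than $1.1\times10^6$ for $\delta=0$.
It gives less than $7.9\times10^4$ for $\delta=8$, at the cost of $11\%$ more unknowns in each local problem.
We also note that $|\Gamma|\le2|\Omega|/(2\delta+1)$, so one iteration already reaches the order $|\Omega|/\delta^2$ of the threshold in~\cite{Park:2021}.
\end{remark}

\section{Local problems}
\label{Sec:Local}

We explain here why the weights do not make the local problems harder for first-order solvers.
Problem~\cref{local} is dual to the weighted ROF problem
\begin{equation*}
\min_{v_s}\left\{\frac12\sum_xw_s(x)\left(v_s-g+\eta_s\right)^2(x)+\sum_x\theta_s(x)|\nabla v_s(x)|\right\}
\end{equation*}
on $\tOmega_s$.
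Substitute $\p_s=\theta_s\bpi$ with $|\bpi|\le1$, and use the inner product $\sum_x\theta_s\,\bpi\cdot\bpi'$ on the support of $\theta_s$.
The gradient of the objective in~\cref{local} is then $-\nabla v_s$.
By the Cauchy--Schwarz inequality and~\cref{w},
\begin{equation*}
\left(\div(\theta_s\bpi)(x)\right)^2\le4w_s(x)\left(\theta_s(x)|\bpi(x)|^2+\sum_{l=1}^2\theta_s(x-e_l)\,\pi^l(x-e_l)^2\right).
\end{equation*}
Summation gives $\sum_x(\div(\theta_s\bpi))^2/w_s\le8\sum_x\theta_s|\bpi|^2$.
So the gradient has Lipschitz constant at most $8$, the usual bound for the unweighted model~\cite{Chambolle:2004}.
FISTA~\cite{BT:2009} thus applies with its usual step, in which $\bpi+\frac18\nabla v_s$ is projected pointwise onto the unit disk.
The local gap~\cref{eps} serves as a stopping criterion.

The variables $\lambda_s$, $z_s$, and $\eta_s$ vanish wherever $w_s=1$.
An iteration therefore exchanges $O((\delta+1)|\Gamma|)$ numbers, all between neighboring subdomains.

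\section{Lower bounds}
\label{Sec:Lower}

We now show that \cref{Thm:main} is sharp.
We define a class of methods, construct images that are hard for all of them, and then allow coarse corrections.

\subsection{Schwarz schemes}

Let $a,\beta,\gamma\in V$ be nonnegative, with $\beta>0$ everywhere or $\gamma>0$ everywhere.
For an \emph{input} $\r\in W$, consider
\begin{equation}
\label{general}
\min_{\q\in W,\ |\q|\le a}\left\{\Psi(\q)-\langle\nabla g+\r,\q\rangle\right\},\qquad\Psi(\q)=\frac12\langle\beta\div\q,\div\q\rangle+\frac12\langle\gamma\q,\q\rangle .
\end{equation}

\begin{definition}
\label{Def:scheme}
A \emph{Schwarz scheme} with overlap $\delta$ and $n$ rounds solves finitely many problems~\cref{general} in each round $k=1,\dots,n$, subject to the following rules.
\begin{enumerate}
\item In each problem, $a$ is supported in one of the sets $\Omega_s^\delta$. Any minimizer may be returned.
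\item In round $k$, the value $\r(x)$ of each input is a continuous function of the values $\q(y)$, where $\q$ runs over the solutions of rounds $k'<k$ and $|y-x|_\infty\le k-k'$.
\item The output $\p^{(n)}\in W$ is formed by the same rule with $k=n+1$.
\item The parameters $a,\beta,\gamma$ and these continuous functions do not depend on $g$.
\end{enumerate}
\end{definition}

The second rule allows arbitrary initial guesses independent of $g$, relaxation, momentum, and nonlinear pointwise operations.
It also allows one application of $\nabla\div$ per round.
With exact local solves, the class contains the following methods.
\begin{itemize}
\item \Cref{Alg:FWJ}, with $a=\theta_s$, $\beta=1/w_s$ on $\tOmega_s$, $\gamma=0$, and $\r=-\nabla\eta_s$.
\item The methods of~\cite{HL:2015,LP:2019}. Here $a$ is the indicator function of $\Omega_s$, $\beta$ is $1$ or $N_c$, and $\r$ is $\nabla\div$ of a pointwise linear combination of earlier solutions.
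\item The finite difference forms of the overlapping methods of~\cite{CTWY:2015,Park:2021}, where $a$ is a partition of unity function or the indicator function of $\Omega_s^\delta$.
\item Projected gradient steps, with $\beta=0$.
\end{itemize}
A multiplicative method uses one round for each color.

Restarts, line searches, and coarse corrections use global information.
If this information amounts to $b$ bits in total, then each run of the method is a run of one member of a fixed family of $2^b$ schemes.
We therefore look for one image that is hard for all members of a family.

\begin{theorem}
\label{Thm:lower}
Assume that $|\Gamma|>0$, that every side of every subdomain has at least $2\delta+5$ pixels, and that $n\ge1$ satisfies $24(n+1)<\min\{M,N\}$.
There is a field $\bnu\in C$, depending only on the decomposition, $\delta$, and $n$, with the following property.
For every family of at most $2^b$ Schwarz schemes with overlap $\delta$ and $n$ rounds, where
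\begin{equation*}
0\le b\le\frac{|\Gamma|}{576(n+1)},
\end{equation*}
there is $g\in V$ such that every output of every member satisfies
\begin{equation}
\label{lower}
\operatorname{err}(\p^{(n)})\ge\max\left\{\frac{10^{-5}\,|\Gamma|}{(2\delta+5)(n+1)^2},\ \frac{F(\bnu)-F(\p^*)}{64}\right\}.
\end{equation}
\end{theorem}

By~\cref{err}, the same bound holds for $F(\p^{(n)})-F(\p^*)$ whenever the output is feasible.
A scheme may use $\bnu$ as its initial guess.
For such a scheme, the second bound says that $n$ rounds reduce the error by at most a fixed factor.
Adding a constant to $g$ does not change the problem~\cref{general} or the set of dual solutions, so we may take $g=\alpha f$ with $0\le f\le1$.

\subsection{Construction of the images}

The images contain thin regions, called \emph{snakes}, that wind back and forth across an interface and differ strongly in intensity from their surroundings.
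The high contrast fixes the dual variable outside the snakes.
Information can then travel only along a snake, and each round carries it across the interface only once or twice.

After transposing the image if necessary, we may assume that $M(N_s-1)\ge|\Gamma|/2$.
From the first $M-1$ rows, form as many consecutive \emph{bands} of $24(n+1)$ rows as possible.
There are at least $M/(48(n+1))$ bands.
We place one snake in each band at each vertical interface.
The number $R$ of snakes then satisfies
\begin{equation}
\label{R}
R\ge\frac{|\Gamma|}{96(n+1)} .
\end{equation}

Consider one band and the interface between columns $j_m$ and $j_m+1$.
Number the rows of the band from $0$, and number the columns so that column $j_m-\delta-2$ becomes $0$.
Put $\ell=2\delta+3$.
In these coordinates, each set $\Omega_s^\delta$ lies either in the columns $\le\ell-1$ or in the columns $\ge3$.
The snake $S_\mu$ and its \emph{spine} $Z_\mu\subset S_\mu$ repeat the pattern of \cref{Table:snake} down the band, $4(n+1)$ times.
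The only exception is the last row of the band, where $Z_\mu$ is empty and $S_\mu$ has just the pixel in column $\ell$.

\begin{table}
\centering
\begin{tabular}{| c | c | c | c |} \hline
row mod $6$ & columns of $Z_\mu$ & columns of $S_\mu$ & picture for $\ell=5$ \\ \hline
$\begin{matrix}0\\1\\2\\3\\4\\5\end{matrix}$ &
$\begin{matrix}2,\dots,\ell\\1\\0\\0,\dots,\ell\\\ell\\\ell\end{matrix}$ &
$\begin{matrix}2,\dots,\ell+1\\1,\dots,\ell\\0,1\\0,\dots,\ell+1\\0,\dots,\ell+1\\\ell,\ell+1\end{matrix}$ &
$\begin{matrix}
\cdot&\cdot&\bullet&\bullet&\bullet&\bullet&\circ\\
\cdot&\bullet&\circ&\circ&\circ&\circ&\cdot\\
\bullet&\circ&\cdot&\cdot&\cdot&\cdot&\cdot\\
\bullet&\bullet&\bullet&\bullet&\bullet&\bullet&\circ\\
\circ&\circ&\circ&\circ&\circ&\bullet&\circ\\
\cdot&\cdot&\cdot&\cdot&\cdot&\bullet&\circ
\end{matrix}$ \\ \hline
\end{tabular}
\caption{One period of a snake. The symbol $\bullet$ marks $Z_\mu$, and $\circ$ marks $S_\mu\setminus Z_\mu$.}
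\label{Table:snake}
\end{table}

A snake occupies $2\delta+5$ columns.
By the assumption on the subdomains, the snakes $S_1,\dots,S_R$ are disjoint and avoid the last row and the last column of $\Omega$.
Let $A_\mu$ and $O_\mu$ be the parts of $S_\mu$ in the first and third quarters of its band, respectively.
One period contains $2\ell+4$ pixels of $Z_\mu$ and $4\ell+8$ pixels of $S_\mu$.
With $Q=4(n+1)(2\delta+5)$, we thus have
\begin{equation*}
|A_\mu|=|O_\mu|=Q,\qquad|Z_\mu|=2Q-1,\qquad|S_\mu|=4Q-1 .
\end{equation*}
Let $Z=\bigcup_\mu Z_\mu$.
The \emph{components} of a subset of $Z$ are the classes of the equivalence relation on that subset generated by $T_x\cap T_y\ne\emptyset$.

\begin{lemma}
\label{Lem:snake}
The snakes have the following properties.\\
\emph{(i)} $Z_\mu=\{x:T_x\subset S_\mu\}$.\\
\emph{(ii)} The operator $\div$ is a bijection from the fields supported in $Z$ onto the functions that are supported in $\bigcup_\mu S_\mu$ and have sum zero on each $S_\mu$.
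For such a field $\bd$, each number $d^l(x)$ is, up to sign, a sum of $\div\bd$ over a subset of one snake.\\
\emph{(iii)} Every component of a subset of $Z\cap\Omega_s^\delta$ lies in four consecutive rows.
\end{lemma}
\begin{proof}
Part (i) is read off \cref{Table:snake} row by row, as is the identity $S_\mu=\bigcup_{x\in Z_\mu}T_x$.

For (ii), consider the graph on $S_\mu$ with the edges $\{x,x+e_l\}$, where $x\in Z_\mu$ and $l=1,2$.
It is connected: each horizontal run of $Z_\mu$ is connected, and the stencils of $(0,2)$, $(1,1)$, $(2,0)$, $(3,0)$ meet consecutively, as do those of $(3,\ell)$, $(4,\ell)$, $(5,\ell)$, $(6,\ell)$.
The graph has $2|Z_\mu|=|S_\mu|-1$ edges, so it is a tree.
A field supported in $Z_\mu$ is a flow on this tree.
Such a flow is determined by its divergence, which may be any function with sum zero.
The flow through an edge is, up to sign, the sum of the divergence on one side of that edge.

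For (iii), note that two pixels of $Z$ with intersecting stencils belong to the same snake and to equal or adjacent rows.
If $\Omega_s^\delta$ lies in the columns $\le\ell-1$, then $Z_\mu\cap\Omega_s^\delta$ misses the rows congruent to $4$ and $5$ modulo $6$.
If it lies in the columns $\ge3$, then $Z_\mu\cap\Omega_s^\delta$ misses the rows congruent to $1$ and $2$.
\end{proof}

Fix $g_0\in V$ whose level sets are the snakes and the single pixels outside them.
By \cref{Lem:snake}(i), $\nabla g_0$ vanishes exactly on $Z$ and at the corner $(M,N)$, where every field in $W$ vanishes.
Let $\bnu=\nabla g_0/|\nabla g_0|$ where $\nabla g_0\ne0$, and $\bnu=0$ elsewhere.
For signs $\omega\in\{\pm1\}^R$ and $K>0$, define
\begin{equation}
\label{data}
g=Kg_0-\div\bnu+h,\qquad h=\tau\sum_{\mu=1}^R\omega_\mu\mathbf{1}_{A_\mu},\qquad\tau=\frac1{\sqrt2\,Q}.
\end{equation}
The next lemma describes problem~\cref{general} at high contrast.
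It does not require $a$ to have small support.

\begin{lemma}
\label{Lem:limit}
Fix $\omega$ and $a,\beta,\gamma$. For every $\r\in W$, the \emph{limit problem}
\begin{equation}
\label{limit}
\min\left\{\Psi(\q)-\langle\nabla(h-\div\bnu)+\r,\q\rangle:\ \q\in W,\ |\q|\le a,\ \q=a\bnu\text{ outside }Z\right\}
\end{equation}
has a unique solution $\q$.
On each component of $Z\cap\{a>0\}$, this solution depends on $h$ and $\r$ only through the values of $\nabla h+\r$ on that component.
If $K_i\to\infty$, $\r_i\to\r$, and $\q_i$ solves~\cref{general} with the data~\cref{data} for $K_i$ and the input $\r_i$, then $\q_i\to\q$.
\end{lemma}
\begin{proof}
The difference of two feasible points of~\cref{limit} is supported in $Z$, and $\div$ is injective on such fields by \cref{Lem:snake}(ii).
So $\Psi$ is strictly convex on the compact feasible set, and there is a unique solution.
Free variables in different components affect $\div\q$ on disjoint sets.
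The problem therefore separates over the components, which proves the second claim.

For the last claim, put $\Phi_i(\cdot)=\Psi(\cdot)-\langle\nabla(h-\div\bnu)+\r_i,\cdot\rangle$.
The feasible set of~\cref{limit} is exactly the set of maximizers of $\langle\nabla g_0,\cdot\rangle$ on $\{|\q'|\le a\}$.
Comparing $\q_i$ with $\q$ in~\cref{general} gives
\begin{equation*}
0\le K_i\langle\nabla g_0,\q-\q_i\rangle\le\Phi_i(\q)-\Phi_i(\q_i).
\end{equation*}
The right-hand side is bounded, so every cluster point of $\{\q_i\}$ is feasible for~\cref{limit}.
It is also nonnegative, so every cluster point is optimal and hence equals $\q$.
\end{proof}

\begin{proof}[Proof of \cref{Thm:lower}]
The \emph{limit run} of a scheme is obtained by replacing each of its problems~\cref{general} with~\cref{limit}.
Denote its output by $\bP(\omega)$.
By \cref{Lem:limit}, continuity, and induction on the rounds, the output for the data~\cref{data} tends to $\bP(\omega)$ as $K\to\infty$, whichever minimizers are returned.

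\emph{Step 1: the limit run does not see the signs on $O_\mu$.}
Let $D(x)$ be the distance from the row of $x$ to the nearest row that meets $\bigcup_\mu A_\mu$.
We claim that, in the limit run, the solutions of round $k$ are independent of $\omega$ at every $x$ with $D(x)>4k$.
This is clear unless $x\in Z$ and $a(x)>0$.
In that case, \cref{Lem:snake}(iii) gives $D(y)>4k-3$ for all $y$ in the component of $x$.
Hence $\nabla h(y)=0$.
Moreover, $\r(y)$ depends only on solutions of rounds $k'<k$ at pixels $y'$ with
\begin{equation*}
D(y')>4k-3-(k-k')\ge4k'.
\end{equation*}
The claim follows by induction and \cref{Lem:limit}.
Consequently, $\bP(\omega)$ is independent of $\omega$ where $D>4n+1$, and so is its divergence where $D>4n+2$.
Since $D>6(n+1)$ on each $O_\mu$, the function $\psi=\div(\bP(\omega)-\bnu)$ does not depend on $\omega$ on $\bigcup_\mu O_\mu$.

\emph{Step 2: the exact solution does.}
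The dual ROF problem is~\cref{general} with $a=\beta=1$, $\gamma=0$, and $\r=0$.
By \cref{Lem:limit}, $\p^*\to\bP^*(\omega)=\bnu+\bd$ as $K\to\infty$, where $\bd$ minimizes $\|\div\bd+h\|_2^2$ over the fields supported in $Z$ with $|\bd|\le1$.
Without the bound on $|\bd|$, \cref{Lem:snake}(ii) shows that the minimizer makes $\div\bd+h$ constant on each snake.
The constant on $S_\mu$ is $\omega_\mu\bar\tau$, where
\begin{equation*}
\bar\tau=\frac{\tau Q}{4Q-1}>\frac\tau4 .
\end{equation*}
For this minimizer, the sum of $\omega_\mu\div\bd$ over a subset of $S_\mu$ is a difference of two numbers in $[0,\tau Q]$.
Thus $|d^l(x)|\le\tau Q=1/\sqrt2$, and the bound $|\bd|\le1$ holds automatically.
We conclude that $\div(\bP^*(\omega)-\bnu)=\omega_\mu\bar\tau$ on $O_\mu$.

\emph{Step 3: choice of the signs.}
For each scheme, let $\omega_\mu'$ be the sign of $\sum_{x\in O_\mu}\psi(x)$, taken to be $+1$ if the sum is zero.
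If $\omega_\mu\ne\omega_\mu'$, then
\begin{equation*}
\sum_{x\in O_\mu}\left(\psi(x)-\omega_\mu\bar\tau\right)^2\ge Q\bar\tau^2>\frac1{32Q}.
\end{equation*}
By Hoeffding's inequality, the fraction of vectors $\omega$ that differ from $\omega'$ in at most $R/4$ places is at most $e^{-R/8}$.
By~\cref{R}, $b\le R/6$, so $2^be^{-R/8}<1$.
Hence some $\omega$ differs from the vector $\omega'$ of every member of the family in more than $R/4$ places.
For this $\omega$, every member satisfies
\begin{equation}
\label{limit_lower}
\frac12\left\|\div\left(\bP(\omega)-\bP^*(\omega)\right)\right\|_2^2>\frac{R}{256\,Q}.
\end{equation}
The family is finite and the inequality is strict.
So for all large $K$, every output satisfies $\operatorname{err}(\p^{(n)})>R/(256Q)$.

\emph{Step 4: conclusion.}
By~\cref{R},
\begin{equation*}
\frac R{256\,Q}\ge\frac{|\Gamma|}{98304\,(2\delta+5)(n+1)^2},
\end{equation*}
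which gives the first bound in~\cref{lower}.
For the second, let $\p\in C$.
Then $\langle\nabla g_0,\bnu-\p\rangle\ge0$, and expanding the squares gives
\begin{equation*}
F(\bnu)-F(\p)=\frac12\|h\|_2^2-\frac12\|\div(\p-\bnu)+h\|_2^2-K\langle\nabla g_0,\bnu-\p\rangle\le\frac12\|h\|_2^2=\frac R{4Q}.
\end{equation*}
Taking $\p=\p^*$ completes the proof.
\end{proof}

\subsection{Coarse corrections}

\Cref{Thm:lower} covers coarse solutions that are transmitted with finitely many bits.
We next allow exact real coefficients.
They may depend on the image in any way.

\begin{theorem}
\label{Thm:coarse}
Let the decomposition, $\delta$, $n$, and $\bnu$ be as in \cref{Thm:lower}, and let $L\ge|\Omega|$.
Consider a family of Schwarz schemes indexed by $\zeta\in[-1,1]^d$.
Assume that the parameters $a,\beta,\gamma$ do not depend on $\zeta$, and that each problem has $\beta\ge1/L$ or $\gamma\ge1/L$.
Assume also that the inputs and the output are $L$-Lipschitz functions of $\zeta$ and the earlier solutions, in the maximum norms.
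If
\begin{equation}
\label{dim}
d\log_2L\le\frac{|\Gamma|}{2880(n+1)^2},
\end{equation}
then there is $g\in V$ such that~\cref{lower}, with its right-hand side divided by $4$, holds for every $\zeta$ and every output.
\end{theorem}
\begin{proof}
Let $\bd$ be the difference of the solutions of~\cref{limit} for two inputs $\r$ and $\r'$.
It is supported in $Z$, so $\|\bd\|_\infty^2\le2|\Omega|\|\div\bd\|_2^2$ by \cref{Lem:snake}(ii).
Adding the two optimality conditions gives
\begin{equation*}
\frac{\|\bd\|_\infty^2}{2L|\Omega|}\le2\Psi(\bd)\le\langle\r-\r',\bd\rangle\le|\Omega|\,\|\r-\r'\|_\infty\|\bd\|_\infty .
\end{equation*}
Hence $\|\bd\|_\infty\le2L^3\|\r-\r'\|_\infty$.
Each round of the limit run thus multiplies the Lipschitz constant with respect to $\zeta$ by at most $2L^4\le L^5$.
It follows that the limit output $\bP_\zeta(\omega)$ is $L^{5n+1}$-Lipschitz in $\zeta$.

Choose a net in $[-1,1]^d$ of radius $L^{-(5n+3)}$ with at most $L^{5(n+1)d}$ points.
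By~\cref{dim}, the corresponding finite family satisfies the hypothesis of \cref{Thm:lower}.
So there is an $\omega$ for which~\cref{limit_lower} holds at every point of the net.
For any $\zeta$ and a nearest point $\zeta'$ of the net, we have $\|\bP_\zeta-\bP_{\zeta'}\|_\infty\le|\Omega|^{-2}$.
Since $Q\le|\Omega|$ and $|\Omega|>48^2$, this implies
\begin{equation*}
\|\div(\bP_\zeta-\bP_{\zeta'})\|_2\le4|\Omega|^{-3/2}\le\frac12\left(\frac{R}{128\,Q}\right)^{1/2}.
\end{equation*}
By the triangle inequality, $\frac12\|\div(\bP_\zeta-\bP^*)\|_2^2>R/(1024Q)$ for every $\zeta$.

Suppose that, for some $K_i\to\infty$ and some $\zeta_i$, there were outputs with error at most $R/(1024Q)$.
Along a subsequence, $\zeta_i\to\zeta$.
By \cref{Lem:limit} and induction, these outputs would converge to $\bP_\zeta$, a contradiction.
Step~4 of the previous proof now gives the result.
\end{proof}

\begin{remark}
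\label{Rem:two_level}
Consider the two-level additive Schwarz method with exact local and coarse solves, where the coarse space $W_0\subset W$ is chosen independently of $g$.
Each coarse correction is a difference of two elements of $C$.
Its coefficients in an orthonormal basis of $W_0$ are therefore at most $2|\Omega|^{1/2}$ in modulus.
The rescaled coefficients of $n$ iterations form a vector $\zeta$ with $d=n\dim W_0$, and for fixed $n$ we can take $L$ polynomial in $|\Omega|$.

Now fix $n$, $\dim W_0$, and $M_s,N_s\ge2$, and let the subdomain size $H$ grow, with any overlap such that $2\delta+5\le H$.
The left side of~\cref{dim} is $O(\log H)$, while $|\Gamma|\ge\N H$.
So for large $H$ there is an image for which the error is at least $10^{-5}\N/(4(n+1)^2)$.
If the method starts at $\bnu$, the error is also at least $1/256$ of the initial energy error.
Since $n$ was arbitrary, no estimate of the form $F(\p^{(n)})-F(\p^*)\le c\rho^n(F(\p^{(0)})-F(\p^*))$ can hold with $c$ and $\rho<1$ independent of $H$, $g$, and $\p^{(0)}$.
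\end{remark}

For generous overlap and many subdomains, a simpler argument gives optimality among all one-level algorithms.
It needs neither \cref{Def:scheme} nor high contrast.

\begin{proposition}
\label{Prop:local}
Let $\rho$ be an integer with $1\le\rho\le N/4$.
Suppose that a deterministic algorithm returns $v\in V$, and that $v(x)$ depends only on the values of $g$ within $\rho$ columns of $x$.
Then $\frac12\|v-v^*\|_2^2\ge|\Omega|/(144\rho^2)$ for some $g$ with $|g|\le4/(3\rho)$.
\end{proposition}
\begin{proof}
Put $\tau=1/(3\rho)$, and form $\lfloor N/(4\rho)\rfloor$ consecutive groups of $4\rho$ columns.
Let $g^+$ be $4\tau$ on the first $\rho$ columns of each group, $0$ on its other $3\rho$ columns, and $\tau$ on the columns that are left over.
The field with $p^1=0$ and $p^2(i,j)=\sum_{j'\le j}(\tau-g^+(i,j'))$ lies in $C$ and satisfies $g^++\div\p=\tau$.
The gradient of $F$ vanishes there, so $v^*=\pm\tau$ for the data $\pm g^+$.
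On the middle $\rho$ of the $3\rho$ zero columns of each group, the algorithm returns the same values for both signs.
These columns contain at least $|\Omega|/8$ pixels.
Hence $\|v-v^*\|_2^2\ge\tau^2|\Omega|/8$ for one of the two signs.
\end{proof}

If the subdomains have $H\times H$ pixels and there are $n$ exchanges between neighbors, we may take $\rho=(n+1)H$.
For $4(n+1)\le N_s$, the error is then at least $\N/(144(n+1)^2)$, whatever the processors compute and send.
This is the order attained in \cref{Cor:mesh}.

\section{Conclusion}
\label{Sec:Conclusion}

The worst-case error of Schwarz schemes for the dual ROF model is of order $|\Gamma|/((\delta+1)n^2)$.
This holds from $\delta=0$ up to overlaps of about half a subdomain, and for $n$ up to a constant times the side of the image.
The weighted block Jacobi method attains this order for the full primal-dual gap, and coarse spaces satisfying~\cref{dim} do not improve it.

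Some questions remain.
The constants in our upper and lower bounds are far apart, and we have not tested the method numerically.
The images in \cref{Thm:lower} have high contrast and depend on $n$, so faster convergence for a fixed image, or for bounded $\alpha f$, is not excluded.
Finally, the lower bounds do not apply to coarse spaces that are adapted to the image or whose dimension violates~\cref{dim}.
A Schwarz method with a better worst-case rate would have to leave our framework, for example in one of these two ways.

\end{document}
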